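\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\numberwithin{equation}{section}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Effective finiteness theorems for multiply monogenic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Summary}

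A number field of degree $n\geq3$ has only finitely many orders with more than two monogenizations. This theorem of B\'erczes, Evertse, and Gy\H{o}ry, like Evertse's analogue for rational monogenizations, rests on the Subspace Theorem and gives no way of finding the exceptional orders. We prove effective theorems of this kind. If the Galois group is $A_n$ or $S_n$, then every order whose discriminant exceeds an effectively computable bound has at most three rational monogenizations and at most four monogenizations (five if $n=4$). For an arbitrary field, the same holds with $5\binom n2$ in place of these constants.

For cubic and quartic fields of negative discriminant we obtain the exact effective versions of the two ineffective theorems. For the other fields our constants are larger than the ineffective ones, and the problem in its sharp form remains open.

\subsection{Monogenizations}

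Let $K$ be a number field of degree $n\geq 3$, and let $\OO$ be an order of $K$, with discriminant $D(\OO)$. Two elements $\alpha,\beta\in K$ are \emph{$\Z$-equivalent} if $\beta\in\pm\alpha+\Z$. A \emph{monogenization} of $\OO$ is a $\Z$-equivalence class of elements $\alpha$ with $\Z[\alpha]=\OO$.

More generally, let $K=\Q(\alpha)$, and let $f_\alpha=f_0X^n+\dots+f_n\in\Z[X]$ be the primitive minimal polynomial of $\alpha$. Its \emph{invariant order} $\Z_\alpha$ has the $\Z$-basis
\[
1,\quad f_0\alpha,\quad f_0\alpha^2+f_1\alpha,\quad\dots,\quad f_0\alpha^{n-1}+\dots+f_{n-2}\alpha .
\]
This order equals $\Z[\alpha]$ when $\alpha$ is integral, and it does not change when $\alpha$ is moved by the fractional linear action of $\GL_2(\Z)$. A \emph{rational monogenization} of $\OO$ is a $\GL_2(\Z)$-equivalence class of elements $\alpha$ with $\Z_\alpha=\OO$. A cubic order has at most one, so this notion is of interest for $n\geq4$.

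\subsection{Background}

Gy\H{o}ry~\cite{Gy76} proved that a given order has finitely many monogenizations, which can be determined effectively. Evertse and Gy\H{o}ry~\cite{EG91} did the same for rational monogenizations. Both numbers are at most $2^{5n^2}$; see \cite{E11} and \cite[Chapters 9 and 17]{EG17}. When the field is fixed and the order varies, much more is true.

\begin{thmalpha}[B\'erczes, Evertse, and Gy\H{o}ry {\cite[Theorem 1.1]{BEG13}}]\label{thmA}
A number field of degree $n\geq3$ has only finitely many orders with more than two monogenizations.
\end{thmalpha}

\begin{thmalpha}[Evertse {\cite[Theorem 1.1]{E23}}]\label{thmB}
A quartic field has only finitely many orders with more than two rational monogenizations. A field of degree $n\geq5$ with $5$-transitive Galois group has only finitely many orders with more than one.
\end{thmalpha}

Both proofs use unit equations in more than two unknowns and are ineffective. The problem of making such results effective is raised in the survey of Evertse and Gy\H{o}ry~\cite{EGsurvey}.

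The closest effective result is due to Evertse, Gy\H{o}ry, Stewart, and Tijdeman~\cite{EGST}. Apart from effectively computable exceptions, an equation $ax+by=1$ has at most $s+1$ solutions in the units of a field with $s$ infinite places. Applied to a single cross ratio of conjugates of $\alpha$, this leads for $S_n$-fields to an effective bound that grows like $n^4$. Evertse and Gy\H{o}ry~\cite{EG89} treated Thue equations with a given splitting field in the same spirit, again with an effective bound that grows with the degree. Recently, Visser and Ziegler~\cite{VZ} determined effectively the rational integers that are sums of two units, in fields that are primitive of degree at least three or have odd degree. Their problem gives rise to a special family of orders with three monogenizations.

\subsection{Main theorems}

Let $L\subset\C$ be the normal closure of $K$, let $R$ be the regulator of $L$, and view $G=\mathrm{Gal}(L/\Q)$ as a subgroup of $S_n$. We call $K$ \emph{generic} if $G$ contains $A_n$ or is $4$-transitive. In particular, every cubic field is generic. Put
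\[
C(K)=\exp\bigl(c(n)\,R\log^*R\bigr),\qquad \log^*x=\max(1,\log x),
\]
where $c(n)$ is a sufficiently large, effectively computable number depending only on $n$.

\begin{thm}\label{thm-rat}
Let $n\geq4$, and let $\OO$ be an order of $K$ with $|D(\OO)|>C(K)$.
\begin{itemize}
\item[(i)] If $K$ is generic or quartic, then $\OO$ has at most three rational monogenizations.
\item[(ii)] If $K$ is quartic of negative discriminant, then $\OO$ has at most two.
\item[(iii)] For every $K$, the order $\OO$ has at most $5\binom n2$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm-mon}
Let $n\geq3$, and let $\OO$ be an order of $K$ with $|D(\OO)|>C(K)$.
\begin{itemize}
\item[(i)] If $K$ is generic, then $\OO$ has at most three monogenizations if $n=3$, at most five if $n=4$, and at most four if $n\geq5$. At most three of them lie in any one $\GL_2(\Z)$-equivalence class.
\item[(ii)] If $K$ is cubic of negative discriminant, then $\OO$ has at most two monogenizations.
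\item[(iii)] For every $K$, the order $\OO$ has at most $5\binom n2$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor-main}
The following hold.
\begin{itemize}
\item[(i)] Given $K$, one can effectively determine all orders of $K$ whose number of monogenizations, or of rational monogenizations, exceeds the bounds above.
\item[(ii)] Let $K$ be generic, and let $F\in\Z[X,Y]$ be an irreducible form of degree $n$ with a root in $K$ and $|D(F)|>C(K)$. Then $|F(x,y)|=1$ has at most three solutions $\pm(x,y)\in\Z^2$.
\item[(iii)] Let $n\geq4$, and let $K$ be generic or quartic. A Hermite equivalence class \textup{(}see \cite{BEGRS}\textup{)} of primitive irreducible polynomials of degree $n$, with a root in $K$ and discriminant exceeding $C(K)$ in absolute value, contains at most three $\GL_2(\Z)$-equivalence classes.
\end{itemize}
\end{cor}

As in \cite{BEG13,E23}, we start from the fact that corresponding cross ratios of two generators of $\OO$ differ by a unit. As in \cite{EGST}, we divide two cross ratios that are close to $1$, so that Baker's theory can be applied to a unit alone. Multiplying several two-term approximations for this purpose resembles the matching method of Bajpai and Bennett~\cite{BB}, which is also used in~\cite{VZ}. The new point is to treat all cross ratios at once. A single large cross ratio forces the whole set of conjugates in $\mathbb P^1(\C)$ to split into two distant clusters, and very few such splittings can coexist. The number of infinite places of $L$ then plays no role.

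\subsection{Organization}

In \S\ref{sec-alg}, we bound $D(\OO)$ in terms of the units attached to two generators. In \S\ref{sec-cuts}, we prove two elementary lemmas on clusters of points. In \S\ref{sec-baker}, we combine these with linear forms in logarithms, and in \S\ref{sec-proofs} we deduce the main theorems.

\section{Invariant orders and cross ratios}\label{sec-alg}

\subsection{Notation}

Fix $\OO$ and write $D=D(\OO)$. We treat two cases together.
\begin{itemize}
\item[(R)] Here $n\geq4$. A \emph{generator} is an $\alpha$ with $\Z_\alpha=\OO$, \emph{equivalent} means $\GL_2(\Z)$-equivalent, and $\Omega=\{1,\dots,n\}$.
\item[(M)] Here $n\geq3$. A \emph{generator} is an $\alpha$ with $\Z[\alpha]=\OO$, \emph{equivalent} means $\Z$-equivalent, and $\Omega=\{0,1,\dots,n\}$.
\end{itemize}
Put $m=|\Omega|\geq4$, and call a four-element subset of $\Omega$ a \emph{quartet}. We write $\xi_1,\dots,\xi_n\in L$ for the conjugates of $\xi\in K$. In case (M) we put $\alpha_0=\infty$ for each generator $\alpha$, and let $G$ fix $0$. Thus a generator gives $m$ distinct points $\alpha_i\in\mathbb P^1(L)$, and $\sigma(\alpha_i)=\alpha_{\sigma i}$ for $\sigma\in G$. The absolute logarithmic height is denoted by $h$. Constants implied by $\ll$ and $\gg$ are effectively computable and depend only on $n$.

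For distinct points $z_i,z_j,z_k,z_l\in\mathbb P^1(\C)$, put
\[
\lambda_{ij|kl}=\frac{(z_i-z_k)(z_j-z_l)}{(z_i-z_l)(z_j-z_k)},
\]
omitting the factors that involve $\infty$. This number is invariant under $\PGL_2(\C)$, and
\begin{equation}\label{eq-cr}
\lambda_{ij|kl}=\lambda_{kl|ij}=\lambda_{ji|kl}^{-1}=\lambda_{ij|lk}^{-1},\qquad \lambda_{ij|kl}+\lambda_{ik|jl}=1 .
\end{equation}
For generators $\alpha$ and $\beta$, we write $\lambda_{ij|kl}(\alpha)$ for the cross ratio of the points $\alpha_s$, and
\[
\ve_{ij|kl}(\alpha,\beta)=\lambda_{ij|kl}(\beta)/\lambda_{ij|kl}(\alpha).
\]
The group $G$ acts on these numbers by permuting the indices.

For distinct $i,j\geq1$, let $\fd_{ij}$ be the ideal of $\OO_L$ generated by the differences $\xi_i-\xi_j$ with $\xi\in\OO$. Put $\fd_{0j}=\fd_{j0}=(1)$. We use the following known facts.

\begin{thmalpha}[see {\cite[\S2]{E23}} and {\cite[\S3.1]{BEGRS}}]\label{thmC}
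Let $n\geq3$ and $\Z_\alpha=\OO$.
\begin{itemize}
\item[(i)] We have $D=D(f_\alpha)$, and $(\alpha_i-\alpha_j)=(1,\alpha_i)(1,\alpha_j)\,\fd_{ij}$ as fractional ideals of $\OO_L$.
\item[(ii)] If $\Z_\beta=\OO$ and $\beta=g\alpha$ with $g\in\PGL_2(\Q)$, then $\alpha$ and $\beta$ are $\GL_2(\Z)$-equivalent.
\item[(iii)] The fractional $\OO$-ideal $I_\alpha=\OO+\OO\alpha$ is invertible, and $I_\alpha^{\,n-1}=\Z+\Z\alpha+\dots+\Z\alpha^{n-1}$.
\end{itemize}
\end{thmalpha}

Gauss' Lemma gives $f_0\prod_{i=1}^n(1,\alpha_i)=(1)$. Hence, by (i),
\begin{equation}\label{eq-ideals}
(D)=\prod_{1\leq i<j\leq n}\fd_{ij}^2,\qquad
\bigl(\lambda_{ij|kl}(\alpha)\bigr)=\frac{\fd_{ik}\fd_{jl}}{\fd_{il}\fd_{jk}} .
\end{equation}
In particular, $D\lambda_{ij|kl}(\alpha)$ is an algebraic integer, and $\ve_{ij|kl}(\alpha,\beta)$ is a unit of $\OO_L$.

\subsection{Agreement of generators}

We say that $\alpha$ and $\beta$ \emph{agree on} a set $M\subseteq\Omega$ with $|M|\geq3$ if some $g\in\PGL_2(\C)$ satisfies $g\alpha_i=\beta_i$ for all $i\in M$. Such a $g$ is unique and lies in $\PGL_2(L)$. It follows that agreement on $M$ implies agreement on $\sigma M$ for $\sigma\in G$. It also follows that agreement on two sets with three common elements implies agreement on their union. Agreement on a quartet $\{i,j,k,l\}$ means that $\ve_{ij|kl}(\alpha,\beta)=1$.

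\begin{lem}\label{lem-agree}
Let $\alpha$ and $\beta$ be generators.
\begin{itemize}
\item[(i)] Let $S,S'\subset\Omega$ be disjoint, with at least two elements each. If $\alpha$ and $\beta$ agree on every quartet with two elements in $S$ and two in $S'$, then they agree on $S\cup S'$.
\item[(ii)] If they agree on $\Omega$, then they are equivalent.
\item[(iii)] If they agree on a set $M$ with $|\Omega\setminus M|<m/2-1$, and if $0\in M$ in case \textup{(M)}, then they are equivalent.
\item[(iv)] Let $K$ be generic, and suppose that they agree on a quartet $Q$. In case \textup{(R)}, and in case \textup{(M)} with $0\in Q$, they are equivalent. In case \textup{(M)} with $0\notin Q$, they agree on $\{1,\dots,n\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) One can pass between any two of these quartets by changing one element at a time.

(ii) By uniqueness, $g$ is fixed by $G$, so $g\in\PGL_2(\Q)$. In case (R), apply Theorem~\ref{thmC}(ii). In case (M), the map $g$ fixes $\infty$, so $\beta=r\alpha+s$ with $r,s\in\Q$. Since $1,\alpha,\dots,\alpha^{n-1}$ is a basis of $\OO$, we have $r,s\in\Z$, and by symmetry $r=\pm1$.

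(iii) Any two of the sets $\sigma M$ have more than $m-2(m/2-1)=2$ common elements, and together they cover $\Omega$. Now apply (ii).

(iv) The group $G$ is transitive on the three-element subsets of $\{1,\dots,n\}$, and on the four-element subsets. So $\alpha$ and $\beta$ agree on all quartets containing $0$ if $0\in Q$, and on all quartets in $\{1,\dots,n\}$ otherwise. Changing one element at a time, we get agreement on $\Omega$ or on $\{1,\dots,n\}$, respectively.
\end{proof}

\subsection{A congruence}

\begin{prop}\label{prop-cong}
For generators $\alpha$ and $\beta$, we have $\ve_{ij|kl}(\alpha,\beta)\equiv1\pmod{\fd_{ij}}$.
\end{prop}

\begin{proof}
In case (M), we may assume that $i,j\neq0$. Write $\beta=P(\alpha)$ with $P\in\Z[X]$, and let $U(X,Y)=(P(X)-P(Y))/(X-Y)\in\Z[X,Y]$. For distinct $r,s\geq1$ put $U_{rs}=U(\alpha_r,\alpha_s)$, and put $U_{r0}=1$. The $U_{rs}$ are units by Theorem~\ref{thmC}(i), and
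\begin{equation}\label{eq-U}
\ve_{ij|kl}(\alpha,\beta)=\frac{U_{ik}U_{jl}}{U_{il}U_{jk}} .
\end{equation}
Since $U_{ik}\equiv U_{jk}$ and $U_{il}\equiv U_{jl}$ modulo $\alpha_i-\alpha_j$, the claim follows.

In case (R), fix a valuation $v$ of $L$ above a prime $p$. Invertible ideals of the semilocal ring $\OO\otimes\Z_{(p)}$ are principal. Hence there is a $\mu\in K^\times$ such that $\mu I_\beta=I_\alpha^{\,n-1}$ after localizing at $p$. By Theorem~\ref{thmC}(iii), we can write $\mu\beta=P(\alpha,1)$ and $\mu=Q(\alpha,1)$, where $P,Q\in\Z_{(p)}[X,Y]$ are forms of degree $n-1$.

Call a vector in $L^2$ primitive if the least valuation of its coordinates is $0$. Let $a_r$ be a primitive multiple of $(\alpha_r,1)$, and put $b_r=(P(a_r),Q(a_r))$. This is a multiple of $(\beta_r,1)$, and it is primitive because $\mu_r(1,\beta_r)=(1,\alpha_r)^{n-1}$ at $v$. By Theorem~\ref{thmC}(i), both $\det(a_r,a_s)$ and $\det(b_r,b_s)$ have valuation $v(\fd_{rs})$. The B\'ezoutian
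\[
U(a,a')=\frac{P(a)Q(a')-Q(a)P(a')}{\det(a,a')}
\]
is a polynomial over $\Z_{(p)}$, homogeneous of degree $n-2$ in each of $a$ and $a'$. The numbers $U_{rs}=U(a_r,a_s)=\det(b_r,b_s)/\det(a_r,a_s)$ are therefore units at $v$, and \eqref{eq-U} holds.

As $a_i$ is primitive, we have $a_j\equiv ta_i$ modulo $\det(a_i,a_j)$ for some $t$ that is integral at $v$. Thus $U_{jk}\equiv t^{n-2}U_{ik}$ and $U_{jl}\equiv t^{n-2}U_{il}$, and \eqref{eq-U} gives the congruence at $v$.
\end{proof}

\begin{cor}\label{cor-disc}
If $\alpha$ and $\beta$ are inequivalent generators, and all the units $\ve_{ij|kl}(\alpha,\beta)$ have height at most $H$, then $\log|D|\leq n(n-1)(H+\log2)$.
\end{cor}

\begin{proof}
Fix distinct $i,j\geq 1$. By Lemma~\ref{lem-agree}(i),(ii), some $\ve=\ve_{ij|kl}(\alpha,\beta)$ differs from $1$. Proposition~\ref{prop-cong} gives
\[
\log N(\fd_{ij})\leq\log|N_{L/\Q}(\ve-1)|\leq[L:\Q](H+\log2).
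\]
Now take norms in the first identity of \eqref{eq-ideals}.
\end{proof}

\section{Elementary lemmas on clusters}\label{sec-cuts}

In this section, $\Omega$ is any set of $m\geq4$ elements, and $(z_s)_{s\in\Omega}$ is a family of distinct points of $\mathbb P^1(\C)$. A partition of $\Omega$ into two parts \emph{separates $ij$ from $kl$} if $i,j$ are distinct elements of one part and $k,l$ are distinct elements of the other.

\begin{defi}
Let $\rho\geq2$. A \emph{$\rho$-cut} of $(z_s)$ is a partition $\Omega=S\sqcup S'$ with $|S|,|S'|\geq2$ such that, after some M\"obius transformation, $|z_s|\leq1$ for $s\in S$ and $|z_s|\geq\rho$ for $s\in S'$.
\end{defi}

The map $z\mapsto\rho/z$ shows that the definition is symmetric in $S$ and $S'$. Every $\rho^2$-cut is a $\rho$-cut.

\begin{lem}\label{lem-cuts}
Let $\rho\geq2$.
\begin{itemize}
\item[(i)] If a $\rho$-cut separates $ij$ from $kl$, then $|\lambda_{ij|kl}-1|\leq16/\rho$.
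\item[(ii)] If $(z_s)$ has no $\rho$-cut, then $\rho^{-m}\leq|\lambda_{ij|kl}|\leq\rho^m$ for all distinct $i,j,k,l$.
\item[(iii)] Given a $\rho^2$-cut and one further point, we obtain a $\rho$-cut of the enlarged family by adding that point to a suitable one of the two parts.
\end{itemize}
\end{lem}

\begin{proof}
(i) Assume that $|z_i|,|z_j|\leq1$ and $|z_k|,|z_l|\geq\rho$. With the convention $1/\infty=0$, we have
\[
|\lambda_{ij|kl}-1|=\frac{|z_i-z_j|\,|z_k^{-1}-z_l^{-1}|}{|1-z_i/z_l|\,|1-z_j/z_k|}\leq\frac{2\cdot 2/\rho}{1/4}.
\]

(ii) By \eqref{eq-cr}, it suffices to prove the upper bound. Normalize so that $z_k=0$, $z_j=1$, and $z_l=\infty$. Then $\lambda_{ij|kl}=z_i$. Suppose that $|z_i|>\rho^m$. One of the $m$ intervals $(\rho^t,\rho^{t+1}]$ with $0\leq t<m$ contains none of the numbers $|z_s|$. The points with $|z_s|\leq\rho^t$ and the points with $|z_s|>\rho^{t+1}$ then form a $\rho$-cut, with $j,k$ in the first part and $i,l$ in the second.

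(iii) Assume that $|z_s|\leq1$ on $S$ and $|z_s|\geq\rho^2$ on $S'$. Add the new point to $S$ if its absolute value is at most $\rho$, and to $S'$ otherwise.
\end{proof}

\begin{lem}\label{lem-three}
Take three partitions of $\Omega$, each into two parts with at least two elements. Then there are distinct $i,j,k,l$ such that either two of the partitions separate $ij$ from $kl$, or the three partitions, in some order, separate $ij$ from $kl$, $ik$ from $lj$, and $il$ from $jk$.
\end{lem}

\begin{proof}
Suppose that the first alternative never occurs. Let $S\sqcup S'$ and $T\sqcup T'$ be two of the partitions. One of $S\cap T$ and $S'\cap T'$ has at most one element, and so does one of $S\cap T'$ and $S'\cap T$. The union of these two small sets is one of $S,S',T,T'$, and that part has exactly two elements.

Hence at least two of the three partitions have a part with two elements. If these two parts were equal or disjoint, the first alternative would hold. So they have the form $\{i,j\}$ and $\{i,k\}$. Let $U\sqcup U'$ be the third partition, with $i\in U$. If $j\in U$, then both the first and the third partition separate $ij$ from any two elements of $U'$. Thus $j\in U'$, and likewise $k\in U'$. Any $l\in U\setminus\{i\}$ now gives the second alternative.
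\end{proof}

\section{Application of linear forms in logarithms}\label{sec-baker}

\subsection{Known estimates}

By \cite[Lemma 1]{BG96}, the field $L$ has fundamental units $\eta_1,\dots,\eta_r$ with $\prod_t h(\eta_t)\ll R$, for which the entries of the inverse of the regulator matrix are $\ll1$. Since $h(\eta_t)\gg1$, we have $R\gg1$ and $\prod_t\max(1,h(\eta_t))\ll R$. A unit of height at most $H$ has the form $\zeta\prod_t\eta_t^{b_t}$, where $\zeta$ is a root of unity and $|b_t|\ll H$.

Matveev's theorem \cite[Corollary 2.3]{Mat} implies that, for $\gamma_1,\dots,\gamma_s\in L^\times$ and integers $b_t$ with $\prod_t\gamma_t^{b_t}\neq1$,
\[
\log\Bigl|\prod_t\gamma_t^{b_t}-1\Bigr|\geq-c\,\log\bigl(3\max_t|b_t|\bigr)\prod_t\max(1,h(\gamma_t)),
\]
where $c$ is effective and depends only on $s$ and $[L:\Q]$. This gives part (i) of the next theorem. Part (ii) is a weak form of the main theorem of Bugeaud and Gy\H{o}ry~\cite{BG96}.

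\begin{thmalpha}\label{thmD}
There is an effectively computable $c_1=c_1(n)>0$ such that the following hold for all $H\geq3$.
\begin{itemize}
\item[(i)] If $\eta\in\OO_L^\times$, $\eta\neq1$, and $h(\eta)\leq H$, then $|\eta-1|\geq\exp(-c_1R\log H)$.
\item[(ii)] If $a,b\in L^\times$ have height at most $H$, and $ax+by=1$ with $x,y\in\OO_L^\times$, then $h(x),h(y)\ll R^2H$.
\end{itemize}
\end{thmalpha}

\subsection{Spread and clustered generators}

Let $\A$ be a finite set of at least two pairwise inequivalent generators. Let $B$ be the maximum of $3$ and the heights of all the units $\ve_{ij|kl}(\alpha,\beta)$ with $\alpha,\beta\in\A$. Put
\[
\rho=200\exp\bigl(c_1R\log(2B)\bigr).
\]
Theorem~\ref{thmD}(i) shows that
\begin{equation}\label{eq-baker}
\eta\in\OO_L^\times,\quad h(\eta)\leq2B,\quad|\eta-1|\leq112/\rho\qquad\Longrightarrow\qquad\eta=1 .
\end{equation}
By a cut of $\alpha$ we mean a cut of the family $(\alpha_s)_{s\in\Omega}$. We call $\alpha\in\A$ \emph{clustered} if it has a $\rho^2$-cut, and \emph{spread} otherwise.

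\begin{prop}\label{prop-spread}
If two members of $\A$ are spread, then $|D|\leq C(K)$.
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be spread. By Lemma~\ref{lem-cuts}(ii), all their cross ratios have absolute value between $\rho^{-2m}$ and $\rho^{2m}$. The conjugates of a cross ratio of $\alpha$ or $\beta$ are again such cross ratios. Hence the units $\ve_{ij|kl}(\alpha,\beta)$ have height at most $4m\log\rho$, and Corollary~\ref{cor-disc} gives
\begin{equation}\label{eq-Drho}
\log|D|\ll\log\rho\ll R\log B .
\end{equation}
As $D\lambda_{ij|kl}(\alpha)$ is integral, we also get
\[
h(\lambda_{ij|kl}(\alpha))\leq\log|D|+2m\log\rho\ll R\log B .
\]
For every $\gamma\in\A$, the last identity of \eqref{eq-cr}, applied to $\gamma$, reads
\[
\lambda_{ij|kl}(\alpha)\,\ve_{ij|kl}(\alpha,\gamma)+\lambda_{ik|jl}(\alpha)\,\ve_{ik|jl}(\alpha,\gamma)=1 .
\]
By Theorem~\ref{thmD}(ii), the units $\ve_{ij|kl}(\alpha,\gamma)$ have height $\ll R^3\log B$. Each unit in the definition of $B$ is a quotient of two of these, so $B\ll R^3\log B$. Therefore $\log B\ll\log^*R$, and \eqref{eq-Drho} completes the proof.
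\end{proof}

\begin{prop}\label{prop-two}
If $\alpha,\beta\in\A$ have $\rho$-cuts that both separate $ij$ from $kl$, then $\alpha$ and $\beta$ agree on $\{i,j,k,l\}$.
\end{prop}

\begin{proof}
Lemma~\ref{lem-cuts}(i) gives $|\ve_{ij|kl}(\alpha,\beta)-1|\leq64/\rho$. Now apply \eqref{eq-baker}.
\end{proof}

\begin{prop}\label{prop-three}
Suppose that $K$ is generic, or that we are in case \textup{(R)} with $n=4$ and $G$ is not the Klein four-group $V_4$. Then there are no distinct $\alpha,\beta,\gamma\in\A$ with $\rho$-cuts that separate $ij$ from $kl$, $ik$ from $lj$, and $il$ from $jk$, respectively.
\end{prop}

\begin{proof}
Suppose that such generators exist. The hypothesis is preserved if we relabel the quartet and permute $\alpha,\beta,\gamma$ accordingly. Write $x=\lambda_{ij|kl}$, $y=\lambda_{ik|lj}$, and $z=\lambda_{il|jk}$. By \eqref{eq-cr},
\[
y=\frac1{1-x},\qquad z=\frac{x-1}{x},\qquad xyz=-1 .
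\]
Consequently
\[
\eta=x(\alpha)\,y(\beta)\,z(\gamma)=-\frac{y(\beta)}{y(\alpha)}\cdot\frac{z(\gamma)}{z(\alpha)}
\]
is a unit of height at most $2B$. Each of $x(\alpha)$, $y(\beta)$, $z(\gamma)$ is within $16/\rho$ of $1$, so $|\eta-1|\leq112/\rho$. Hence $\eta=1$ by \eqref{eq-baker}.

If $K$ is generic, then some $\sigma\in G$ fixes one element of the quartet and permutes the other three cyclically. Relabel so that $\sigma$ fixes $i$ and sends $j\mapsto k\mapsto l\mapsto j$. Then $\sigma$ sends $x\mapsto y\mapsto z\mapsto x$, and
\[
\eta\cdot\sigma(\eta)\cdot\sigma^2(\eta)=(xyz)(\alpha)\cdot(xyz)(\beta)\cdot(xyz)(\gamma)=-1 .
\]
This contradicts $\eta=1$.

In the remaining case, $\Omega$ is a quartet and $G$ contains an odd permutation $\sigma$. The group $V_4$ fixes all cross ratios, so after relabeling $\sigma$ acts on them as the transposition $(k\,l)$. Thus it sends $x,y,z$ to $1/x,1/z,1/y$. From $\eta\cdot\sigma(\eta)=1$ we get $(y/z)(\beta)=(y/z)(\gamma)$. Since $y/z=-x/(1-x)^2$, it follows that $x(\gamma)=x(\beta)^{\pm1}$. If $x(\gamma)=x(\beta)$, then $\beta$ and $\gamma$ are equivalent by Lemma~\ref{lem-agree}(ii). If $x(\gamma)=1/x(\beta)$, then $y(\beta)z(\gamma)=1$, so $x(\alpha)=\eta=1$. Both conclusions are false.
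\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

Assume that $|D|>C(K)$. It suffices to bound $|\A|$ for every set $\A$ as in \S\ref{sec-baker}. By Proposition~\ref{prop-spread}, at most one member of $\A$ is spread. For each clustered member we choose one $\rho^2$-cut. Two clustered members are called \emph{linked} if, for some $i,j,k,l$, both chosen cuts separate $ij$ from $kl$. Under the hypotheses of Proposition~\ref{prop-three}, Lemma~\ref{lem-three} shows that
\begin{equation}\label{eq-linked}
\text{among any three clustered members of $\A$, two are linked.}
\end{equation}

\subsection{Rational monogenizations in generic and quartic fields}

\begin{proof}[Proof of Theorem~\ref{thm-rat}\textup{(i)}]
If $n=4$ and $G=V_4$, then all cross ratios are rational, and the units $\ve_{ij|kl}(\alpha,\beta)$ are $\pm1$. Corollary~\ref{cor-disc} then contradicts $|D|>C(K)$.

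In all other cases \eqref{eq-linked} holds. Two linked members agree on a quartet by Proposition~\ref{prop-two}, so they are equivalent by Lemma~\ref{lem-agree}(ii),(iv). Hence no two members are linked, at most two are clustered, and $|\A|\leq3$.
\end{proof}

\subsection{Monogenizations in generic fields}

\begin{proof}[Proof of Theorem~\ref{thm-mon}\textup{(i)}]
By Proposition~\ref{prop-two} and Lemma~\ref{lem-agree}(iv),
\begin{equation}\label{eq-zero}
\text{two distinct members of $\A$ never have $\rho$-cuts that both separate $ij$ from $k0$.}
\end{equation}
Suppose that $\alpha$ and $\beta$ are linked. By \eqref{eq-zero}, the quartet in question does not contain $0$. So $n\geq4$, and $\alpha$ and $\beta$ agree on $\{1,\dots,n\}$ by the same two results. Moreover, the chosen cut of $\alpha$ restricts to a $\rho^2$-cut $X\sqcup X'$ of $(\alpha_1,\dots,\alpha_n)$.

Let $\gamma\in\A$ agree with $\alpha$ on $\{1,\dots,n\}$. Then $X\sqcup X'$ is also a $\rho^2$-cut of $(\gamma_1,\dots,\gamma_n)$. By Lemma~\ref{lem-cuts}(iii), one of the two partitions
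\begin{equation}\label{eq-ext}
X\sqcup(X'\cup\{0\}),\qquad X'\sqcup(X\cup\{0\})
\end{equation}
is a $\rho$-cut of $\gamma$. By \eqref{eq-zero}, each of them is a $\rho$-cut of at most one member of $\A$. It follows that $\gamma\in\{\alpha,\beta\}$, and that one partition in \eqref{eq-ext} is a $\rho$-cut of $\alpha$ and the other is a $\rho$-cut of $\beta$.

In particular, distinct linked pairs are disjoint. By \eqref{eq-linked}, the number of clustered members is therefore at most $2$ if there is no linked pair, at most $3$ if there is exactly one, and at most $4$ in any case. This gives $|\A|\leq5$, and $|\A|\leq3$ when $n=3$.

Next suppose that there are two linked pairs, with partitions $X\sqcup X'$ and $Y\sqcup Y'$ of $\{1,\dots,n\}$. By \eqref{eq-zero} and \eqref{eq-ext}, the inequality $|X\cap Y|\geq2$ implies $X'\cap Y'=\varnothing$. The same implication holds with $X$ and $X'$ exchanged, and with $Y$ and $Y'$ exchanged. So if $|X\cap Y|\geq2$, then $X'\subseteq Y$ and $Y'\subseteq X$. But then $|X'\cap Y|\geq2$ and $X\cap Y'\neq\varnothing$, which is impossible. By symmetry, all four intersections have at most one element, and $n\leq4$. Thus $|\A|\leq4$ when $n\geq5$.

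Finally, let $\A$ consist of four generators in one $\GL_2(\Z)$-equivalence class. They all agree on $\{1,\dots,n\}$. At least three are clustered, so two are linked. We have seen that no third member can agree with these two on $\{1,\dots,n\}$, a contradiction.
\end{proof}

\subsection{Cubic and quartic fields of negative discriminant}

\begin{proof}[Proof of Theorems~\ref{thm-rat}\textup{(ii)} and~\ref{thm-mon}\textup{(ii)}]
Here $m=4$, and complex conjugation acts on $\Omega$ as a transposition $(k\,l)$. It takes a $\rho$-cut of a generator to a $\rho$-cut of the same generator. A generator has at most one $\rho$-cut, by Lemma~\ref{lem-cuts}(i) and the last identity of \eqref{eq-cr}. This cut is therefore invariant under $(k\,l)$, so it separates $ij$ from $kl$, where $\Omega=\{i,j,k,l\}$. By Proposition~\ref{prop-two} and Lemma~\ref{lem-agree}(ii), at most one member of $\A$ is clustered. Hence $|\A|\leq2$.
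\end{proof}

\subsection{Arbitrary fields}

\begin{proof}[Proof of Theorems~\ref{thm-rat}\textup{(iii)} and~\ref{thm-mon}\textup{(iii)}]
Put $o=n$ in case (R) and $o=0$ in case (M). For a clustered $\alpha$, let $S_\alpha$ be the part of its chosen cut that does not contain $o$. Then $2\leq|S_\alpha|\leq m-2$.

A \emph{flag} is a pair $(\{i,j\},k)$, where $i,j,k$ are distinct elements of $\Omega\setminus\{o\}$. There are $\binom{m-1}2(m-3)$ flags. We say that $\alpha$ \emph{carries} the flag if $i,j\in S_\alpha$ and $k\notin S_\alpha$. If $|S_\alpha|=s$, then the number of flags carried by $\alpha$ is
\begin{equation}\label{eq-flags}
\frac s2\,(s-1)(m-1-s)\geq\frac s2\,(m-3).
\end{equation}

Suppose that distinct members $\alpha$ and $\beta$ carry the same flag. Then $S_\alpha\cap S_\beta$ and $\Omega\setminus(S_\alpha\cup S_\beta)$ each have at least two elements. By Proposition~\ref{prop-two} and Lemma~\ref{lem-agree}(i), the two generators agree on the union of these sets, which contains $o$. The complement of this union is the symmetric difference $S_\alpha\triangle S_\beta$, so Lemma~\ref{lem-agree}(iii) gives
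\begin{equation}\label{eq-dist}
|S_\alpha\triangle S_\beta|\geq m/2-1 .
\end{equation}

Call $\alpha$ small if $|S_\alpha|<(m+6)/4$, and large otherwise. Two small members with a common flag would satisfy $|S_\alpha\triangle S_\beta|\leq|S_\alpha|+|S_\beta|-4<m/2-1$. So no flag is carried by two small members. By \eqref{eq-flags}, there are at most $\binom{m-1}2$ small members.

For the large members we use Plotkin's argument. Suppose that $t\geq1$ members carry the flag $(\{i,j\},k)$. Encode each $S_\alpha$ as a vector with entries $\pm1$, indexed by $\Omega\setminus\{i,j,k,o\}$. By \eqref{eq-dist}, any two of these vectors have inner product at most $(m-4)-(m-2)=-2$. The square of their sum is nonnegative, so $t(m-4)\geq2t(t-1)$, that is, $t\leq(m-2)/2$. By \eqref{eq-flags}, the number of large members is at most
\[
\binom{m-1}2\cdot\frac{m-2}2\cdot\frac8{m+6}<4\binom{m-1}2 .
\]
Allowing for one spread member, we obtain $|\A|\leq5\binom{m-1}2\leq5\binom n2$.
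\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
(i) The orders with $|D|\leq C(K)$ have bounded index in the ring of integers of $K$, so they can be listed. The monogenizations and the rational monogenizations of each can be determined by \cite{Gy76} and \cite{EG91}.

(ii) We may assume that there is a solution, so that $F$ is primitive. Let $\theta\in K$ satisfy $F(\theta,1)=0$. Given a solution $(x,y)$, choose $a,b\in\Z$ with $ax+by=1$, and put $\beta=(a\theta+b)/(x-y\theta)$. The leading coefficient of $f_\beta$ is $\pm F(x,y)=\pm1$, so $\Z[\beta]=\Z_\beta=\Z_\theta$. Since $n\geq3$, only one element of $\PGL_2(\Q)$ takes $\theta$ to $\beta$, and its pole $x/y$ depends only on the $\Z$-equivalence class of $\beta$. Thus distinct solutions $\pm(x,y)$ give distinct monogenizations in one $\GL_2(\Z)$-equivalence class. Now apply Theorem~\ref{thm-mon}(i).

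(iii) Hermite equivalent polynomials have isomorphic invariant orders \cite[\S3]{BEGRS}. So the polynomials in the class have roots in $K$ that all give the same order $\Z_\alpha$. Roots that are $\GL_2(\Z)$-equivalent belong to $\GL_2(\Z)$-equivalent polynomials, and Theorem~\ref{thm-rat}(i) applies.
\end{proof}

\begin{remark}
Our argument does not reach the constants of Theorems~\ref{thmA} and~\ref{thmB} in general. The simplest configuration that it fails to exclude consists of one spread generator and two clustered generators whose cuts split off $\{i,j\}$ and $\{i,k\}$. None of the propositions of \S\ref{sec-baker} applies to it. We also do not know whether the bound $5\binom n2$ can be replaced, effectively, by an absolute constant for all fields.
\end{remark}

\end{document}
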